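# Query-Optimal Clustering with a Faulty Oracle in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of $n$ items is split into $k$ hidden clusters. An oracle says whether two items share a cluster, but errs with probability $p=(1-\delta)/2$, and repeating a question does not help. Mazumdar and Saha showed that about $nk/\delta^2$ queries are necessary and sufficient, using an algorithm that runs in quasi-polynomial time. The known polynomial-time algorithms pay an extra $k^4$ queries or more, and Peng and Zhang conjectured that this term is unavoidable.

We show that it is avoidable. For fixed $p$ and $\varepsilon>0$, whenever the cluster sizes $n_i$ are at least a constant times $k^{1+\varepsilon}\log^2 n$, we recover the clustering in polynomial time with
$$O\Big(\sum_{i,j}\min\{n_i,n_j\}+n\log n\Big)$$
queries. This is optimal for every such list of sizes, even among algorithms with unlimited time. It covers up to $n^{1/2-\varepsilon}$ equal clusters, essentially the whole range in which efficient recovery is believed possible from all $\binom n2$ answers. The algorithm does not know $k$, and it tolerates semi-random noise, for which the previous extra term was $k^9$. Under random noise, a simpler version uses $O(nk\log n/\delta^2)$ queries for all $k$ and $\delta$, and finds every cluster of size $\Omega(k\log n/\delta^4)$.

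## 1 Introduction

Let $V=[n]$ be a disjoint union of unknown clusters $V_1,\dots,V_k$. We may adaptively ask an oracle whether two vertices lie in the same cluster. Each answer is wrong with probability $p=(1-\delta)/2$, and a repeated question gets the same answer. How many questions does an *efficient* algorithm need in order to find the clusters?

Mazumdar and Saha [12, 13] introduced this model for crowdsourced entity resolution. The vertices are records, the clusters are entities, and every query is paid human work. They stressed that $k$ is typically a power of $n$. They proved a lower bound of order $nk/\delta^2$ and matched it within a factor $\log n$. Their algorithm, however, searches for a dense subgraph of logarithmic size, which is a planted clique problem. To obtain polynomial time they had to ask more questions.

The size of this price has been the main question about the model since. For fixed $p$, efficient algorithms were known to be nearly query-optimal only for $k$ up to about $n^{1/3}$. When error rates may differ between pairs, this was known only up to about $n^{1/8}$. With all answers in hand, on the other hand, efficient algorithms handle about $\sqrt n$ clusters. We show that up to $n^{1/2-\varepsilon}$ clusters, polynomial time and robustness together cost only a constant factor in queries.

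### 1.1 Related Work

The table lists earlier polynomial-time algorithms, with constants omitted. Only the last row is for semi-random noise.

| Reference | Queries | Cluster sizes recovered |
|---|---|---|
| Mazumdar–Saha [13] | $\frac{nk\log n}{\delta^2}+\min\{\frac{nk^2\log n}{\delta^4},\frac{k^5\log^2n}{\delta^8}\}$ | $\frac{k\log n}{\delta^4}$ |
| Peng–Zhang [15], nearly equal sizes | $\frac{nk\log n}{\delta^2}+\frac{k^4\log^2n}{\delta^4}$ | $\frac{k\log^2 n}{\delta^2}$ |
| Xia–Huang [16], nearly equal sizes | $\frac{n(k+\log n)}{\delta^2}+\frac{k^4\log^2n}{\delta^4}$ | $\frac{k\log^2 n}{\delta^2}$ |
| Xia–Huang [16] | $\frac{n(k+\log n)}{\delta^2}+\frac{k^8\log^3n}{\delta^4}$ | $\frac{k^4\log n}{\delta^2}$ |
| Zurek–Chen [17] | $\frac{nk\log n}{\delta^2}+\frac{k^5\log^2n}{\delta^4}$ | $\frac{k^2\log n}{\delta^2}$ |
| [17], refining Mukherjee–Peng–Zhang [14] | $\frac{n^2\log n}{\sigma\delta^2}+\frac{n^4\log^2n}{\sigma^4\delta^4}$ | any $\sigma\ge\frac{\sqrt{n\log n}}{\delta}$ |
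| Del Pia–Ma–Tzamos [4] | $\frac{nk\log n}{\delta^2}+\frac{k^9\log k\log^2n}{\delta^{12}}$ | $\frac{k^4\log n}{\delta^6}$ |

Larsen, Mitzenmacher and Tsourakakis [8] asked for an efficient algorithm with $O(nk\log n/\delta^2)$ queries. Peng and Zhang [15, Sec. 1.3] conjectured that none exists for large $k$, and that their own bound is optimal in polynomial time up to logarithms.

We use several earlier ideas:

- The pool of unresolved vertices and the counting of common neighbours come from [12, 13].
- Reading a long thin submatrix is known to help in finding a single planted subgraph by its degrees [7, 9, 10]. Degrees do not distinguish equal clusters, so we need other statistics.
- Our first semidefinite program is inspired by the certificates of Buhai, Kothari and Steurer [2] for unbalanced bicliques.
- Our second program and its error bound follow Mathieu–Schudy [11] and Guédon–Vershynin [6]; see also [4].
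- Our search routine combines the bandit viewpoint of [16], random-walk tests as in [5], and the move-to-front analysis of [1].

### 1.2 Results and Techniques

**Problem (Crowd-Cluster with Faulty Oracle).** Let $\tau_{uv}=1$ if $u$ and $v$ share a cluster, and $\tau_{uv}=-1$ otherwise. Each unordered pair has an independent coin $\omega_{uv}\in\{\pm1\}$ of mean $\delta=1-2p\in(0,1)$. Let $A_{uv}\in\{\pm1\}$ be the oracle's answer, and put $A_{vv}=0$.

- **Random noise** [12]. Here $A_{uv}=\tau_{uv}\omega_{uv}$.
- **Semi-random noise** [4]. Here $A_{uv}=\tau_{uv}$ if $\omega_{uv}=1$. Otherwise an adversary chooses the answer. It may know the clustering, all the coins and the algorithm's random bits.

In both models,
$$\tau_{uv}A_{uv}\ge\omega_{uv}\qquad(u\ne v).\tag{1}$$

An algorithm *recovers all clusters of size at least $\sigma$* if, with probability at least $1-1/n$, every set it outputs is a cluster and every cluster of that size is output. Its query complexity is the expected number of distinct pairs it queries. Our algorithms know $n$ and $\delta$, but not $k$.

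Logarithms are natural unless a base is shown, and $n$ exceeds an absolute constant. Write $n_i=|V_i|$ and
$$\Psi=\sum_{i,j=1}^k\min\{n_i,n_j\}\le nk,\qquad D=D(p\|1-p)=\delta\log\frac{1+\delta}{1-\delta}.$$
When $p$ is bounded away from $0$, we have $D=\Theta(\delta^2)$.

#### 1.2.1 Lower Bounds

Worst-case lower bounds of order $nk/\delta^2$ and $n\log n/\delta^2$ appear in [12, 16]. We need a version for each list of sizes, and a version for partial recovery.

**Theorem 1.** *The following hold under random noise, regardless of running time.*

*(a) Let $k\ge2$ and $n_1,\dots,n_k\ge6$. Suppose an algorithm recovers every clustering with these sizes, and every clustering obtained from one of them by moving a vertex to another cluster. Then it makes $\Omega((\Psi+n\log n)/D)$ queries on some clustering with these sizes.*

*(b) Let $2\le\sigma\le n/2$. Recovering all clusters of size at least $\sigma$ takes $\Omega(n^2\log n/(\sigma D))$ queries in the worst case.* (Proof in Sec. 4.1.)

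#### 1.2.2 Upper Bounds

Below, $c$ is a large absolute constant.

**Theorem 2 (Random Noise).** *A polynomial-time algorithm recovers all clusters of size at least $c\min\{k\log n/\delta^4,\sqrt{n\log n}/\delta^2\}$ with query complexity*
$$O\Big(\frac{\Psi+n\log n}{\delta^2}+\frac{k\log n}{\delta^2}\min\Big\{n,\frac{k^2\log n}{\delta^4}\Big\}\Big).$$
*For all $n$, $k$ and $\delta$, this is $O(nk\log n/\delta^2)$.* (Proof in Sec. 4.3.)

This is the query bound asked for in [8], with a size guarantee at least as good as that of the efficient algorithm in [13]. It disproves the conjecture of [15]. For example, with fixed $\delta$ and $n^{0.49}$ equal clusters, it uses $O(n^{1.49})$ queries in place of about $n^{1.96}$.

**Theorem 3 (Semi-Random Noise).** *Let $0<\varepsilon\le1$. For some $B=(2/\delta)^{O(1/\varepsilon)}$, an algorithm running in time $n^{O(1/\varepsilon)}$ recovers all clusters of size at least $B\min\{k\log n,\sqrt{n\log n}\}$ with query complexity*
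$$O\Big(\frac{\Psi+n\log n}{\delta^2}\Big)+Bk^{3+\varepsilon}\log^2n.$$
(Proof in Sec. 5.)

Since $\Psi\ge k^2\min_i n_i$, Theorems 1–3 give our main conclusion.

**Corollary 1.** *Let $k\ge2$, let $p$ be bounded away from $0$, and fix $\varepsilon$. Suppose every cluster has size at least $ck\log^2n/\delta^4$ under random noise, or at least $Bk^{1+\varepsilon}\log^2n$ under semi-random noise. Then the clustering can be recovered in polynomial time with $O((\Psi+n\log n)/\delta^2)$ queries. For every such list of sizes, this is optimal up to a constant factor in the sense of Theorem 1(a).*

With many small clusters, the term $(n/\sigma)^4$ of [14, 17] can be removed as well.

**Theorem 4 (Any Number of Clusters).** *Given an integer $\sigma\le n$, all clusters of size at least $\sigma$ can be recovered*

- *under random noise, in polynomial time with $O(n^2\log n/(\sigma\delta^2))$ queries, if $\sigma\ge c\sqrt{n\log n}/\delta^2$;*
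- *under semi-random noise, in time $n^{O(1/\varepsilon)}$ with $Bn^{2+\varepsilon}/\sigma$ queries, if $\sigma\ge B\sqrt{n\log n}$.*

(Proof in Secs. 4.3 and 5.3.)

The first bound matches Theorem 1(b). The range of $\sigma$ is also essentially the best one can expect, by a reduction from [12]. Deleting each edge of a planted clique instance with probability $1/3$ gives our model with $p=1/3$, one large cluster, and singletons. So, under the planted clique conjecture, no efficient algorithm reaches $\sigma=n^{1/2-\varepsilon}$, however many queries it makes.

**Techniques.** Take $\delta$ constant and ignore logarithms. Known efficient methods need a sample of about $k^2$ vertices before they see any cluster, and querying all pairs in it costs $k^4$. We mark only a few vertices per cluster and query only the pairs with a marked endpoint. This thin rectangle has about $k^3$ entries, and $k^3\le nk$ exactly when $k\le\sqrt n$.

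Under random noise, inner products of the rows of the rectangle reveal the clusters. An adversary can distort these inner products. Spectral bounds do not help either, since a cluster contributes a singular value of about $\sqrt k$ and the noise contributes $k$. We use instead a semidefinite program in which all columns share one tensor of order $O(1/\varepsilon)$. Its solution yields a small set that overlaps some cluster substantially. A second program turns this set into an exact cluster of the sample. The required noise bounds hold for all subsets of rows at once, so we can remove the cluster and repeat on the same rectangle with no new queries.

## 2 Organization of the Remaining Paper

Section 3 collects standard tools. Section 4 proves the lower bounds, reduces clustering in both noise models to an extraction problem, and solves that problem for random noise. Section 5 solves it for semi-random noise.

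## 3 Probability and Information Theory Toolbox

**Lemma 1 (Hoeffding).** *If $X$ is a sum of independent variables with ranges of lengths $b_i$, then $\Pr(X-\mathbb EX\ge t)\le\exp(-2t^2/\sum_ib_i^2)$. The same bound holds for the lower tail.*

Put $h=\lceil64\log n/\delta^2\rceil$. For a fixed set $F$ of at least $h$ pairs, Lemma 1 gives
$$\Pr\Big(\sum_{e\in F}\omega_e\le\delta|F|/2\Big)\le e^{-\delta^2|F|/8}\le n^{-8}.\tag2$$

**Lemma 2 (Gambler's ruin).** *Consider a walk from $0$ with independent $\pm1$ steps of mean $\delta$, and an integer $x\ge0$. The expected time to reach $x$ is $x/\delta$. The probability of ever reaching $-x$ is $(\frac{1-\delta}{1+\delta})^x\le e^{-2\delta x}$.*

For a matrix $N$, let $N_I$ be its principal submatrix on $I$, let $\|N\|$ be its spectral norm, and let $\|N\|_1$ be the sum of the absolute values of its entries.

**Lemma 3.** *Let $N$ be a symmetric $n\times n$ matrix with zero diagonal. Suppose its entries above the diagonal are independent, with mean zero and ranges of length $2$. With probability at least $1-n^{-6}$, every $I\subseteq V$ satisfies $\|N_I\|\le12\sqrt{|I|\log n}$.*

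*Proof.* Fix $I$ of size $m$ and a unit vector $x$. Lemma 1 gives $\Pr(|x^\top N_Ix|\ge t)\le2e^{-t^2/4}$. The unit sphere has a $\frac14$-net of size at most $9^m$, and $\|N_I\|$ is at most twice the maximum of $|x^\top N_Ix|$ over the net. Take $t=6\sqrt{m\log n}$. The total failure probability is at most $\sum_{m\ge1}2(9n)^mn^{-9m}\le n^{-6}$. ∎

The *transcript* of an algorithm consists of its random bits, its queries and their answers. Let $\mu_{\mathcal C}$ be its law under random noise when the clustering is $\mathcal C$. The chain rule for divergence gives
$$D(\mu_{\mathcal C}\|\mu_{\mathcal C'})=D\cdot\mathbb E_{\mathcal C}[\text{number of queried pairs on which }\mathcal C,\mathcal C'\text{ differ}].\tag3$$

**Lemma 4** (see [3]).

*(i) If an event has probability at least $1-1/n$ under $\mu$ and at most $1/n$ under $\nu$, then $D(\mu\|\nu)\ge(1-2/n)\log(n-1)$.*

*(ii) Let $X$ be uniform on $N$ values, and let $Y$ have law $\mu_X$ given $X$. Suppose $X$ can be guessed from $Y$ with probability $\theta$. Then for every law $\nu$,*
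$$\theta\log N-\log2\le I(X;Y)\le\mathbb E\,D(\mu_X\|\nu).$$

## 4 Crowd-Cluster with Faulty Oracle

### 4.1 Lower Bound

*Proof of Theorem 1.* (a) Draw $(V_1,\dots,V_k)$ uniformly among the labelled clusterings with the given sizes.

Moving a vertex $v$ to another cluster changes the correct output, and it affects only pairs that contain $v$. By (3) and Lemma 4(i), the expected number of queries at $v$ is $\Omega(\log n/D)$. Summing over $v$ gives $\Omega(n\log n/D)$ queries.

Now fix $i<j$ and condition on all the other clusters. Then $V_i$ is uniform on $\binom{n_i+n_j}{n_i}\ge2^{\min\{n_i,n_j\}}$ sets. We can guess it from the output with probability at least $1/3$, by choosing one of the two remaining blocks at random. Apply Lemma 4(ii), taking $\nu$ to be the law of the transcript when $V_i$ and $V_j$ are merged. By (3),
$$D\cdot\mathbb E[\text{queries between }V_i\text{ and }V_j]\ge\Big(\frac{\min\{n_i,n_j\}}3-1\Big)\log2\ge\frac{\log2}6\min\{n_i,n_j\}.$$
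Different pairs $i<j$ count disjoint sets of queries, so the total is $\Omega((\Psi-n)/D)$. Together, the two bounds prove (a).

(b) Take $\lfloor n/(2\sigma)\rfloor$ clusters of size $\sigma$, and make all other vertices singletons. Let $C$ be a large cluster and $v$ a singleton. The set $C$ must be output, but it must not be output if $v$ is moved into it. By (3) and Lemma 4(i), the expected number of queries between $v$ and $C$ is $\Omega(\log n/D)$. There are $\Omega(n^2/\sigma)$ pairs $(v,C)$, and they count disjoint sets of queries. ∎

### 4.2 Upper Bound: From Extraction to Clustering

Everything in this subsection applies to both noise models.

Suppose we are given an integer $\Lambda$ and a nondecreasing function $\ell(\cdot)$ such that $8h\le\ell(s)\le s/2$ for all $s\ge\Lambda$. The *pieces* of a set $U\subseteq V$ are the nonempty sets $U\cap V_i$. Call $(U,s)$ *admissible* if $s\ge\Lambda$ is an integer, $|U|\le s^2/\Lambda$, and every piece has at most $s$ vertices. A piece with exactly $s$ vertices is *full*.

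Write $\ell=\ell(s)$, and mark each vertex of $U$ independently with probability $\ell/(2s)$. The marked vertices form the set $R$ of *rows*. The others form the set $L$ of *columns*.

**Definition.** An *extractor* is given $U$, $s$, $R$ and the answers on all pairs in $U$ that meet $R$. For each fixed admissible $(U,s)$, it must output exactly the full pieces on an event of probability at least $1-n^{-4}$. This event may depend only on the marks and the coins.

Our algorithm keeps a pool $U$ and a list of *open* clusters. Each open cluster has $h$ *reference* vertices.

**Algorithm 1.** The input is an integer $s_0$ with $\Lambda\le s_0\le n$. Start with $s=s_0$, an empty pool and an empty list. For $v=1,\dots,n$:

1. Run Search$(v)$. If it returns an open cluster, add $v$ to that cluster, move the cluster to the front of the list, and go to the next vertex.
2. Otherwise add $v$ to $U$ and draw its mark. If now $|U|>s^2/\Lambda$, double $s$ and redraw all marks.
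3. Query the pairs in $U$ that meet $R$ and have not been queried. Run the extractor. If it returns a set, remove that set from $U$ and put it at the front of the list. Its first $h$ vertices become its references.

At the end, output the open clusters.

**Search$(v)$.** Let the list be $C_1,\dots,C_r$, and put $b=\lceil1/\delta\rceil$. *Test $i$* queries $v$ against the references of $C_i$ one at a time and keeps the sum of the answers. It *finishes* when all $h$ answers are known.

In stage $t=0,1,2,\dots$, take each $i\le\min\{r,2^t\}$ in turn. Continue test $i$ until it finishes or its sum equals $-b(t+1-\lceil\log_2i\rceil)$. As soon as some test $i$ finishes with a positive sum, return $C_i$. If all tests finish without this happening, return "none".

**Lemma 5.** *Fix a list of subsets of distinct clusters, their references, and a vertex $v$ outside these subsets. Search$(v)$ is correct on an event of probability at least $1-n^{-7}$ determined by the coins. If $v$ belongs with $C_j$, then on this event its cost is bounded by a function of the coins whose mean is at most $h+12j/\delta^2$.*

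*Proof.* Take the event that the coins of every test have a positive sum. Its probability is bounded by (2), and (1) gives correctness.

Put $t_j=\lceil\log_2j\rceil$. Let $t^*$ be the least $t\ge t_j$ such that all partial sums of the coins of test $j$ exceed $-b(t+1-t_j)$. By (1), the search ends by stage $t^*$. Lemma 2 gives $\Pr(t^*\ge t_j+g)\le e^{-2g}$, so
$$\mathbb E\,2^{t^*}\le2j\sum_{g\ge0}(2/e^2)^g\le3j.$$

For $i\ne j$, (1) shows that test $i$ reaches $-x$ no later than its coin sum reaches $x$. Its coins are independent of $t^*$. By Lemma 2, given $t^*=t$, the resulting bound on the total cost of these tests has mean at most
$$\frac b\delta\sum_{i\le2^t}\big(t+1-\lceil\log_2i\rceil\big)=\frac b\delta\sum_{t'=0}^t2^{t'}\le\frac{4\cdot2^t}{\delta^2}.$$
Test $j$ costs at most $h$. ∎

**Lemma 6.** *Let $\kappa=\min\{k,n/s_0\}$. There is a number*
$$s\le\max\{s_0,\,2\min\{k\Lambda,\sqrt{n\Lambda}\}\}$$
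*such that Algorithm 1 recovers all clusters of size at least $s$ with query complexity*
$$O\Big(\frac{\min\{\Psi,n\kappa\}+n\log n}{\delta^2}+\kappa\,\ell(s)\min\{n,ks\}\Big).$$
*If $s_0\ge\sqrt{n\Lambda}$, then $s=s_0$.*

*Proof.* **Correctness of Algorithm 1.** Consider the *ideal run*, in which every search and every extraction is correct. Its pools, thresholds, lists and references depend only on the clustering, and not on the coins or marks.

Between iterations of this run, each open cluster consists of all processed vertices of one true cluster. The other processed vertices form the pool, and each piece of the pool is smaller than the current threshold. One doubling always restores the bound on $|U|$. Hence every call to the extractor is admissible, and only the piece containing the new vertex can be full.

Let $s$ be the final threshold. Every cluster of size at least $s$ ends up open and complete. While the threshold is $s'$, the pool has at most $\min\{ks',n\}\le\kappa s'$ vertices. If a doubling occurs, then at the last one
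$$(s/2)^2/\Lambda<|U|\le\min\{n,\kappa s/2\}.$$
This gives $s<2\sqrt{n\Lambda}$ and $s<2\kappa\Lambda$. No doubling occurs if $s_0\ge\sqrt{n\Lambda}$.

The ideal run makes at most $n$ searches and $n$ extractions, all on fixed inputs. Their good events hold simultaneously with probability at least $1-n^{-2}$. In that case the actual run equals the ideal run, by induction on $v$.

**Query Complexity of Algorithm 1.** The failure event adds at most $1$ to the expected cost, so we only need to count in the ideal run.

*Successful searches.* Fix two open clusters $C$ and $C'$. Count the searches that return $C$ while $C'$ is ahead of it in the list. Each such search uses a new vertex of $C$. Each is also preceded by a new vertex of $C'$, which put $C'$ at the front after $C$ was last there. So the count is at most the smaller of the two cluster sizes. The positions returned by all searches therefore sum to at most $\Psi$. They also sum to at most $n\kappa$, since at most $\kappa$ clusters are ever opened. By Lemma 5, these searches cost at most $nh+12\min\{\Psi,n\kappa\}/\delta^2$.

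*Unsuccessful searches.* At most $T=\min\{n,ks\}$ vertices ever enter the pool. Their searches cost at most $T\kappa h\le T\kappa\ell(s)$.

*Step 3.* Let $m(s')$ be the largest pool size at a call with threshold $s'$. At most $Tm(s')$ pairs lie together in the pool at some such call. Each has a marked endpoint with probability at most $\ell(s)/s'$. The expected cost is therefore at most
$$T\ell(s)\sum_{s'}\frac{m(s')}{s'}.$$
The term $s'=s$ is at most $\kappa$. Each earlier term is at most $s'/\Lambda$, so the earlier terms sum to at most $s/\Lambda<2\kappa$. Thus step 3 costs at most $3\kappa T\ell(s)$. ∎

Both of our extractors finish with a majority vote. For $S\subseteq R$, put
$$\mathrm{Vote}(S)=\Big\{v\in U:\sum_{u\in S}A_{uv}>0\Big\}.$$

**Lemma 7.** *Fix an admissible $(U,s)$. The following hold on an event of probability at least $1-2n^{-6}$ determined by the marks and coins.*

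*(i) Every piece has at most $\ell$ rows. Every full piece has at least $\ell/4\ge2h$ rows and at least $s/2$ columns.*

*(ii) Let $P$ be a piece with more than $h$ rows. Every $S\subseteq R$ with $|S\,\triangle\,(P\cap R)|\le\delta|P\cap R|/4$ has $\mathrm{Vote}(S)=P$.*

*Proof.* The number of rows of a piece is binomial with mean at most $\ell/2$, with equality for a full piece. By the Chernoff bound, the two row estimates fail for a given piece with probability at most $e^{-\ell/6}+e^{-\ell/16}\le2n^{-32}$. The column estimate follows from $\ell\le s/2$.

Now fix the marks. By (2), with probability at least $1-n^{-6}$, every $P$ as in (ii) and every $v\in U$ satisfy
$$\sum_{u\in(P\cap R)\setminus\{v\}}\omega_{uv}>\delta|P\cap R|/4.$$
By (1), the sum $\sum_{u\in P\cap R}A_{uv}$ is then greater than $\delta|P\cap R|/4$ for $v\in P$, and less than $-\delta|P\cap R|/4$ for $v\notin P$. Replacing $P\cap R$ by $S$ cannot change its sign. ∎

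### 4.3 An Extractor for Random Noise

Take $\ell=8h$ and $\Lambda=\lceil2000\log n/\delta^4\rceil$. For distinct rows $u,u'$, put
$$\Gamma_{uu'}=\sum_{j\in L}(A_{uj}+\delta)(A_{u'j}+\delta).$$

**Algorithm 2.** Call a row $u$ *heavy* if $\Gamma_{uu'}>\frac32\delta^2s$ for some $u'$. For each heavy $u$, let
$$S_u=\{u\}\cup\{u':\Gamma_{uu'}\ge\tfrac12\delta^2s\}.$$
Output the distinct sets $\mathrm{Vote}(S_u)$ for which $|S_u|>h$ and $|\mathrm{Vote}(S_u)|=s$.

**Lemma 8.** *Algorithm 2 is an extractor under random noise.*

*Proof.* Fix the marks. The mean of $A_{uj}+\delta$ is $2\delta$ if $u$ and $j$ share a piece, and $0$ otherwise. So $\mathbb E\Gamma_{uu'}=4\delta^2|P\cap L|$ if $u$ and $u'$ lie in the same piece $P$, and $\mathbb E\Gamma_{uu'}=0$ otherwise. The summands are independent and have ranges of length at most $4$. Since $|L|\le s^2/\Lambda$, Lemma 1 gives
$$\Pr\big(|\Gamma_{uu'}-\mathbb E\Gamma_{uu'}|\ge\delta^2s/2\big)\le2e^{-\delta^4\Lambda/32}\le n^{-8}.$$

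Suppose that none of these deviations occurs and that Lemma 7 holds. If $u\in P$ is heavy, then $4\delta^2|P\cap L|>\delta^2s$, and hence $S_u=P\cap R$. By Lemma 7(ii), every output is a full piece.

Conversely, a full piece $P$ has more than $h$ rows and satisfies $4\delta^2|P\cap L|\ge2\delta^2s$. Its rows are heavy, so it is output. ∎

*Proof of Theorem 2 and the first part of Theorem 4.* If $\Lambda>n$, the size thresholds exceed $n$ and there is nothing to recover. Otherwise apply Lemmas 6 and 8. Take $s_0=\Lambda$ for Theorem 2. For Theorem 4 take $s_0=\sigma\ge\sqrt{n\Lambda}\ge\Lambda$, so that $s=\sigma$ and $\kappa\le n/\sigma$. ∎

## 5 Crowd-Cluster with Semi-Random Oracle

Let $q=2^d$ be the least power of two with $q\ge\max\{8,2/\varepsilon\}$. For a large absolute constant $c_1$, put
$$\beta=\frac\delta{64},\qquad\ell(s)=\Big(\frac{32q}\delta\Big)^2s^{2/q}+\frac{c_1\log n}{\delta^{11}},\qquad\Lambda=\Big\lceil4c_1q\Big(\frac{32}\delta\Big)^{2q}\log n\Big\rceil.$$
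If $s\ge\Lambda$, then $s^{1-2/q}\ge(32/\delta)^{3q/2}\ge4(32q/\delta)^2$. So the first term of $\ell(s)$ is at most $s/4$. The second term is at most $\Lambda/4$. Hence $8h\le\ell(s)\le s/2$, as Section 4.2 requires.

Fix an admissible $(U,s)$. Let $Z_{uv}=(1+\tau_{uv})/2$ be the same-cluster indicator. Let $W_{uv}=\delta-\omega_{uv}$ for $u\neq v$, and $W_{vv}=0$. The adversary has no influence on $W$.

Call a tuple $\alpha\in R^q$ *degenerate* if no row occurs in it exactly once. The *good event* is that the following three statements hold.

- **(E1)** The conclusions of Lemma 7 hold.
- **(E2)** The conclusion of Lemma 3 holds for $W$ and for the entrywise product $\tau\circ W$.
- **(E3)** Every nondegenerate $\alpha\in R^q$ satisfies $\sum_{j\in L}\prod_{i=1}^qW_{\alpha_ij}\le2^{q+1}\sqrt{q|L|\log n}$.

Given the marks, the products in (E3) are independent over $j$. They have mean zero and absolute value at most $2^q$. By Lemma 1, each tuple fails with probability at most $n^{-2q}$, and there are at most $n^q$ tuples. So the good event has probability at least $1-n^{-4}$.

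From now on we assume the good event. The remaining arguments are deterministic, and they apply to any answers that satisfy (1).

### 5.1 Finding a Set That Overlaps a Cluster

For $R'\subseteq R$ we define a semidefinite program $\mathrm{SDP}(R')$. Its variables all lie in $[0,1]$. They are:

- a number $y_j$ for each $j\in L$;
- a vector $x_j^{(t)}$ indexed by $(R')^{2^t}$, for each $j\in L$ and $0\le t<d$;
- one vector $M$ indexed by $(R')^q$.

Write $x_j=x_j^{(0)}$, and set $x_j^{(d)}=M$ for every $j$. We also view $x_j^{(t+1)}$ as a square matrix with rows and columns indexed by $(R')^{2^t}$. The program maximizes
$$\sum_{j\in L}\sum_{u\in R'}(A_{uj}+\delta)\,x_j(u)$$
subject to
$$\begin{pmatrix}y_j&(x_j^{(t)})^\top\\x_j^{(t)}&x_j^{(t+1)}\end{pmatrix}\succeq0\qquad(j\in L,\ 0\le t<d),\tag4$$
$$x_j(u)\le y_j,\qquad\sum_ux_j(u)\le\ell y_j,\qquad\sum_jy_j\le s,\tag5$$
$$\sum_\alpha M_\alpha\le\ell^q,\qquad\sum_{\alpha\text{ degenerate}}M_\alpha\le q^q\ell^{q/2}.\tag6$$

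In the intended solution, $y$ selects the columns of one piece and each selected $x_j$ is the indicator of its rows. The shared vector $M$ prevents the columns from fitting their noise separately, as the next lemma shows.

**Lemma 9.** *Every feasible point satisfies $\sum_{j,u}W_{uj}x_j(u)\le\delta\ell s/16$.*

*Proof.* Let $W_j=(W_{uj})_{u\in R'}$ and $a_{j,t}=\langle W_j^{\otimes2^t},x_j^{(t)}\rangle$. Constraint (4) gives $a_{j,t+1}\ge0$ and $a_{j,t}^2\le y_ja_{j,t+1}$. Iterating, we get $|a_{j,0}|\le y_j^{1-1/q}a_{j,d}^{1/q}$. Hölder's inequality and (5) then give
$$\sum_ja_{j,0}\le s^{1-1/q}\Big(\sum_ja_{j,d}\Big)^{1/q}.\tag7$$

To bound the last sum, use $|W_{uj}|\le2$ for degenerate tuples and (E3) for the others. Since the entries of $M$ are nonnegative, (6) gives
$$\sum_ja_{j,d}=\sum_\alpha M_\alpha\sum_j\prod_{i=1}^qW_{\alpha_ij}\le(2\ell)^q\Big(\frac{|L|\,q^q}{\ell^{q/2}}+2\sqrt{q|L|\log n}\Big).$$

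Each term in the parentheses is at most $\frac s2(\delta/32)^q$. For the first, use $|L|\le s^2/2$ and $\ell^{q/2}\ge(32q/\delta)^qs$. For the second, use $|L|\le s^2/\Lambda$ and $c_1\ge4$. Hence $\sum_ja_{j,d}\le s(\delta\ell/16)^q$. Substituting into (7) proves the lemma. ∎

Given an optimal solution, define for each $j$ with $y_j>0$ the set
$$I_j=\{u\in R':x_j(u)\ge\beta y_j\}.$$
By (5), $|I_j|\le\ell/\beta$.

**Lemma 10.** *If $R'$ contains all rows of some full piece, then some $I_j$ contains at least $\beta\ell$ rows of a single piece.*

*Proof.* Let $P$ be the full piece, and let $z$ be the indicator vector of $P\cap R$. Let $y$ be the indicator of $P\cap L$, and set $x_j^{(t)}=y_jz^{\otimes2^t}$ for $t<d$ and $M=z^{\otimes q}$.

This point satisfies (4) and (5), since $|P\cap R|\le\ell$. A degenerate tuple has at most $q/2$ distinct entries, so at most $\ell^{q/2}q^q$ degenerate tuples lie in $(P\cap R)^q$. Thus (6) holds too.

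By (E1), $\sum_{u\in P\cap R}A_{uj}>0$ for each $j\in P\cap L$. The optimum is therefore at least $\delta|P\cap R||P\cap L|\ge\delta\ell s/8$.

We have $A_{uj}+\delta\le W_{uj}+2Z_{uj}$. Across clusters this is (1), and inside a cluster it follows from $A_{uj}\le1$. Together with Lemma 9, it shows that an optimal solution satisfies
$$\sum_{j,u}Z_{uj}x_j(u)\ge\frac12\Big(\frac{\delta\ell s}8-\frac{\delta\ell s}{16}\Big)=2\beta\ell s.$$

Recall that $\sum_jy_j\le s$, and that $x_j=0$ when $y_j=0$. So some $j$ with $y_j>0$ has $\sum_{u\in P'\cap R'}x_j(u)\ge2\beta\ell y_j$, where $P'$ is the piece containing $j$. The rows of $P'$ outside $I_j$ contribute at most $\beta\ell y_j$ in total. Each row in $I_j$ contributes at most $y_j$. Hence $|I_j\cap P'|\ge\beta\ell$. ∎

The piece $P'$ need not be full, because the adversary can make a smaller piece look more attractive. We will recover $P'$ exactly, remove it, and solve the program again.

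### 5.2 From Overlap to an Exact Piece

**Purify$(I)$.** The input is a set $I\subseteq R$ with $|I|\le\ell/\beta$. Let $G$ maximize $\langle A_I,G\rangle$ over positive semidefinite matrices with unit diagonal and entries in $[0,1]$. For each $u\in I$, form $S=\{v\in I:G_{uv}\ge1/2\}$. *Accept* $S$ if
$$|S|\ge\beta\ell/2\qquad\text{and}\qquad\sum_{v,v'\in S}G_{vv'}\ge(1-\delta/16)|S|^2.$$

**Lemma 11.** *If $I$ contains at least $\beta\ell$ rows of one piece, then some set is accepted. For every accepted $S$, there is a piece $P$ with $|S\cap P|\ge(1-\delta/8)|S|$.*

*Proof.* The matrix $Z_I$ is feasible, and $G_{uv}-Z_{uv}=-\tau_{uv}|G_{uv}-Z_{uv}|$. Optimality and (1) give
$$0\le\langle A_I,G-Z_I\rangle\le-\sum_{u\ne v}\omega_{uv}|G_{uv}-Z_{uv}|=-\delta\|G-Z_I\|_1-\langle(\tau\circ W)_I,G-Z_I\rangle.$$
Both $G$ and $Z_I$ are positive semidefinite with trace $|I|$. Put $\gamma=\delta/200$. By (E2),
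$$\|G-Z_I\|_1\le\frac{24}\delta\Big(\frac\ell\beta\Big)^{3/2}\sqrt{\log n}\le\gamma(\beta\ell)^2.\tag8$$
The last step needs $\ell\ge576\log n/(\delta^2\gamma^2\beta^7)$, which holds for large $c_1$.

Suppose $S$ is accepted. The right side of (8) is then at most $4\gamma|S|^2$. Summing over pieces $P$,
$$|S|\max_P|S\cap P|\ge\sum_P|S\cap P|^2=\sum_{v,v'\in S}Z_{vv'}\ge\Big(1-\frac\delta{16}-4\gamma\Big)|S|^2.$$
This proves the second claim.

For the first claim, let $t=|I\cap P|\ge\beta\ell$. By (8), some $u\in I\cap P$ has $\sum_v|G_{uv}-Z_{uv}|\le\gamma t$. The set $S$ formed from $u$ then satisfies $|S\,\triangle\,(I\cap P)|\le2\gamma t$. So $|S|\ge\beta\ell/2$, and
$$\sum_{v,v'\in S}G_{vv'}\ge|S\cap P|^2-\gamma t^2\ge(1-5\gamma)t^2\ge(1-9\gamma)|S|^2.$$
Since $9\gamma<\delta/16$, this set is accepted. ∎

An accepted set depends on the noise, so one vote over it may misclassify some vertices. Two votes are enough.

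**Lemma 12.** *Let $S\subseteq R$ satisfy $|S|\ge\beta\ell/2$ and $|S\cap P|\ge(1-\delta/8)|S|$ for a piece $P$. Then $\mathrm{Vote}(\mathrm{Vote}(S)\cap R)=P$.*

*Proof.* Let $F=(\mathrm{Vote}(S)\cap R)\,\triangle\,(P\cap R)$ be the set of rows misclassified by the first vote. For $v\in F$, (1) gives
$$\sum_{u\in(S\cap P)\setminus\{v\}}\omega_{uv}\le|S\setminus P|\le\delta|S|/8.$$
Consequently
$$\sum_{u\in S\cap P}W_{uv}\ge\delta(|S\cap P|-1)-\delta|S|/8\ge\delta|S|/2.$$

Choose $F'\subseteq F$ of size $\min\{|F|,|S|\}$. Apply $W_{S\cup F'}$ to the indicator vector of $S\cap P$. By (E2),
$$\sqrt{|F'|}\cdot\delta|S|/2\le12\sqrt{2|S|\log n}\cdot\sqrt{|S|}.$$
So $|F'|\le1152\log n/\delta^2$, which is less than $\delta|S|/8$ for large $c_1$. Hence $F'=F$ and $|F|\le\delta|P\cap R|/4$. Also $|P\cap R|\ge|S|/2>h$. Lemma 7(ii) now applies to the second vote. ∎

### 5.3 The Extractor

**Algorithm 3.** Start with $R'=R$. Repeat the following at most $n$ times.

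1. Solve $\mathrm{SDP}(R')$, and run Purify on every $I_j$.
2. If no set is accepted, leave the loop.
3. Otherwise take an accepted $S$. Record $P=\mathrm{Vote}(\mathrm{Vote}(S)\cap R)$, and replace $R'$ by $R'\setminus P$.

Output the recorded sets of size $s$.

**Lemma 13.** *Algorithm 3 is an extractor under semi-random noise.*

*Proof.* It reads only pairs that meet $R$. Assume the good event. By Lemmas 11 and 12, each recorded set is a piece. It meets $S\subseteq R'$, so it has not been recorded before.

A full piece that has not been recorded still has all its rows in $R'$. By Lemmas 10 and 11, some set is accepted as long as such a piece exists. There are at most $n$ pieces, so every full piece is recorded. ∎

*Proof of Theorem 3 and the second part of Theorem 4.* Note that $\Lambda=(2/\delta)^{O(q)}\log n$ and $q=O(1/\varepsilon)$. As before, we may assume $\Lambda\le n$. Apply Lemmas 6 and 13.

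For Theorem 3, take $s_0=\Lambda$. Then $s\le2\min\{k\Lambda,\sqrt{n\Lambda}\}$, which gives the size guarantee. Moreover,
$$\kappa\,\ell(s)\min\{n,ks\}\le2k^3\Lambda\,\ell(2k\Lambda)\le(2/\delta)^{O(q)}k^{3+2/q}\log^2n.$$

For Theorem 4, take $s_0=\sigma\ge\sqrt{n\Lambda}$. The query complexity is $O(n^2\ell(\sigma)/\sigma)\le Bn^{2+\varepsilon}/\sigma$.

In both cases we solve polynomially many semidefinite programs, each of size $n^{O(q)}$. ∎

**Running Time and Further Discussions.** As is customary, we have treated the programs as solved exactly. Their variables are bounded, so the ellipsoid method attains additive error $2^{-n}$ in time $n^{O(q)}$, and this accuracy suffices. In particular, the lower bound on the optimum in Lemma 10 has slack at least $s/2$, so columns with $y_j<n^{-3}$ can be ignored when rounding.

Two questions remain open. First, when $\delta$ is polynomially small, our size threshold for random noise exceeds the threshold $\sqrt{n\log n}/\delta$ of [17] by a factor $1/\delta$. We do not know whether the optimal query bound can be attained efficiently throughout the range in between. Second, we do not know whether the factor $k^\varepsilon$ is needed under semi-random noise.
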